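# Sharp approximation of Maxwellian thermostats by finite reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare a Kac system of $M$ particles coupled to a reservoir of $N$ particles with the same system coupled to a Maxwellian thermostat, uniformly in time. In $L^2$ we improve the known error $M/\sqrt N$ to $\sqrt{M/N}$, with the optimal constant $1$. In the Gabetta–Toscani–Wennberg metric we remove the fourth-moment hypothesis and obtain an error that is linear in the initial distance up to a logarithm, which we show is necessary. For momentum-conserving collisions we improve the rate in this metric from $M/\sqrt N$ to the optimal $\sqrt{M/N}$. Finally, for two reservoirs at different temperatures we prove an approximation valid for all times. Previous bounds required $t\ll\sqrt N/M$.

## 1. Setting and results

### 1.1 The models

The system has velocities $v_1,\dots,v_M\in\mathbb R^D$ and the reservoir has velocities $w_1,\dots,w_N\in\mathbb R^D$, with $N\ge M$. A collision replaces a pair $(p,q)$ by $(p',q')=O(p,q)$, where $O$ is a random orthogonal matrix. We treat two collision rules.

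* **Model K** (Kac). Here $D=1$ and $O$ is the rotation by a uniform angle $\vartheta\in(-\pi,\pi)$. Put $\kappa=1/2$.
* **Model B** (momentum conserving). Here $D\ge2$, $p'=P^\perp p+Pq$ and $q'=Pp+P^\perp q$, where $P$ is the projection onto a uniformly random line. Put $\kappa=1/D$.

In both models $O^T$ has the same law as $O$, and
$$\mathbb E|p'|^2=(1-\kappa)|p|^2+\kappa|q|^2.\tag{1}$$

Each system pair collides at rate $\lambda_S/(M-1)$ and each reservoir pair at rate $\lambda_R/(N-1)$, where $\lambda_S,\lambda_R\ge0$. Each system–reservoir pair collides at rate $\mu/N>0$. We call these last collisions *interactions*.

Let $\gamma_n$ be the standard Gaussian on $\mathbb R^{Dn}$, and let $f_t$ be the law at time $t$ starting from $l_0\otimes\gamma_N$. In the thermostated system, each system particle instead collides at rate $\mu$ with a fresh particle of law $\gamma_1$. Call its law $l_t$, and put $\tilde f_t=l_t\otimes\gamma_N$.

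With $\hat f(\zeta)=\int e^{-i\zeta\cdot z}f(dz)$, the metric of [8] is
$$d_2(f,f')=\sup_{\zeta\ne0}\frac{|\hat f(\zeta)-\hat f'(\zeta)|}{|\zeta|^2}.$$
We use the notation
$$\varepsilon=\frac MN,\qquad g=\kappa\mu,\qquad \varepsilon_t=\varepsilon(1-e^{-gt}),\qquad L=L(\delta)=1+\log_+\frac1\delta .$$
If $l_0=h_0\gamma_M$, then $h_t,\tilde h_t$ are the densities of $f_t,\tilde f_t$ with respect to $\gamma_{M+N}$, and $\|\cdot\|$ is the norm of $L^2(\gamma_{M+N})$. Constants $C,c>0$ depend only on $D$ unless stated otherwise.

### 1.2 Previous results

Let $\delta=d_2(l_0,\gamma_M)$. For Model K, Bonetto, Loss, Tossounian and Vaidyanathan [1] obtained
$$\|h_t-\tilde h_t\|\le\frac M{\sqrt N}(1-e^{-\mu t/2})\|h_0-1\|,\qquad d_2(f_t,\tilde f_t)\le C\frac MN(1-e^{-\mu t/4})\sqrt{\delta(1+E_4+\delta)}.\tag{2}$$
The second bound requires $l_0$ to be permutation symmetric, with finite fourth moment $E_4$. They asked whether the $M$-dependence of the first bound is an artifact of the proof. A gap in the proof of the functional inequality behind the second bound is reported in [2]. We do not use that inequality.

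Later work concerns Model B with $D=3$.

* Bonetto, Popa, Powell, Chen and Tung [3] bound the $L^2$ error by a transient term of order $M/\sqrt N$ plus a term with coefficient $\sqrt{3M/(3N-5)}+\sqrt{(1+\varepsilon)^3-1}\asymp\sqrt\varepsilon$. The bound on the supremum in time remains of order $M/\sqrt N$.
* Bonetto, Loss and Powell [2] give $d_2(f_t,\tilde f_t)\le CMN^{-1/2}E_4^{5/6}\delta^{1/6}$. For two reservoirs at different temperatures they obtain an approximation for $t\ll\sqrt N/M$.
* Bonetto and Powell [4] introduce thermostats with time-dependent parameters and allow different mean velocities (shear). Their time range is again $t\ll\sqrt N/M$. They leave open a uniform-in-time estimate for different temperatures.

### 1.3 New results

**Theorem 1.** In both models, for $h_0\in L^2(\gamma_M)$ and all $t\ge0$,
$$\|h_t-\tilde h_t\|\le\sqrt{\varepsilon_t}\,\|h_0-1\|,\qquad \|\Pi h_t-\tilde h_t\|\le\varepsilon_t\|h_0-1\|,$$
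where $\Pi$ integrates out the reservoir. For $h_0=|v|^2/(DM)$, the left sides divided by $\|h_0-1\|$ tend to $\sqrt{M/(M+N)}$ and $M/(M+N)$ as $t\to\infty$.

This answers the question of [1]. Both rates and both constants are optimal for the supremum in time.

**Theorem 2.** Let $l_0$ be any probability measure with $0<\delta=d_2(l_0,\gamma_M)<\infty$. Then for all $t\ge0$,
$$d_2(f_t,\tilde f_t)\le C\,\delta\,\min\{1,\varepsilon_tL\}^{\alpha},\qquad \alpha=\begin{cases}1&\text{in Model K},\\ 1/2&\text{in Model B}.\end{cases}$$

No symmetry or higher moment is assumed. Since $\delta L\le C\sqrt{\delta(1+\delta)}$, the theorem contains the second bound in (2), up to the constant. For Model B with bounded $\delta$, it replaces the requirement $N\gg M^2$ of [2] by $N\gg M$.

Let $\mathcal E(\delta)$ be the supremum of $d_2(f_t,\tilde f_t)$ over $t\ge0$ and over all $l_0$ with $d_2(l_0,\gamma_M)\le\delta$.

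**Theorem 3.** In both models $\mathcal E(\delta)\ge\delta M/(M+N)$. If $M\ge2$, then
$$\mathcal E(\delta)\ge c\,\delta\min\{1,\varepsilon L\}^{\alpha},\qquad c=c(D,\lambda_S/\mu)>0,$$
for all $\delta\le1$ in Model B and for all $\delta\le e^{-M}$ in Model K. The examples in Model K are permutation symmetric.

So in these ranges the uniform-in-time bound of Theorem 2 is sharp jointly in $M$, $N$ and $\delta$. In Model K with $e^{-M}<\delta<1$, our upper and lower bounds differ by a factor of at most $CL$.

Now take two reservoirs of $N\ge2$ particles each, initially centered Maxwellians at temperatures $T_+\ge T_->0$. They do not collide with each other. Each system–reservoir pair collides at rate $\mu/(2N)$. Let $f_t$ again be the joint law.

Given temperature schedules $\theta_\pm(s)$, let $l^\theta_t$ be the law of the system when each particle collides, at rate $\mu/2$ for each sign, with fresh Maxwellian particles at temperature $\theta_\pm(s)$. Let $F_t^\theta$ be the product of $l_t^\theta$ with $N$-particle Maxwellians at temperatures $\theta_\pm(t)$. Write $F_t^{\rm stat}$ for the case $\theta_\pm\equiv T_\pm$.

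**Theorem 4.** Let $l_0$ be centered with covariance at most $T_*I$, where $T_*\ge T_+$. Put
$$\beta=\frac{g\varepsilon}2,\qquad\theta_\pm(s)=\frac{T_++T_-}2\pm\frac{T_+-T_-}2e^{-\beta s}.$$
In both models, for all $t\ge0$,
$$d_2(f_t,F^\theta_t)\le CT_*\sqrt{\varepsilon\,\big(1+\mu\min\{t,\lambda_R^{-1}\}\big)}.$$
The same quantity bounds $\big|d_2(f_t,F_t^{\rm stat})-\tfrac14(T_+-T_-)(1-e^{-\beta t})\big|$.

Thus for $\lambda_R>0$, time-dependent thermostats are accurate to $O(\sqrt{M/N})$ for all times. This settles the uniform-in-time problem of [4] in the absence of shear, which we do not treat. For $T_+>T_-$, static thermostats are accurate precisely when $t\ll N/M$.

**Method.** Theorem 1 combines the orthogonality computation of [1, Lemma 3] with a dissipation estimate. Theorems 2–4 use a coupling of the two evolutions in Fourier space. Representing the evolution by random orthogonal matrices is standard (see [6]). Couplings in velocity space were used for the thermostated model in [7].

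## 2. Proof of Theorem 1

For a function $h$ of one velocity, put $\mathcal Rh(p,q)=\mathbb E\,h(p')$ and $\mathcal Th(p)=\int\mathcal Rh(p,q)\,\gamma_1(dq)$.

**Lemma 5.** For $h\in L^2(\gamma_1)$,
$$\langle h,(1-\mathcal T)h\rangle\ge\kappa\operatorname{Var}h,\qquad\|(\mathcal R-\mathcal T)h\|^2\le\kappa\langle h,(1-\mathcal T)h\rangle.$$

The first inequality is known [5, 3]. We prove both.

*Proof.* In Model K, the $n$-th Hermite polynomial is an eigenfunction of $\mathcal T$ with eigenvalue $\mathbb E\cos^n\vartheta$. This lies in $[0,\frac12]$ for $n\ge1$. Averaging over rotations is an orthogonal projection, so $\|(\mathcal R-\mathcal T)h\|^2=\langle h,(\mathcal T-\mathcal T^2)h\rangle$. Both claims follow.

For Model B, let $Q$ be a random orthogonal projection with $\mathbb EQ=sI$. Identify the $n$-th Hermite space with symmetric $n$-tensors. Gaussian conditional expectation given $Qp$ acts on it as $Q^{\otimes n}\le Q\otimes I^{\otimes(n-1)}$. Hence
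$$\mathbb E_Q\big\|\mathbb E[\phi\mid Qp]\big\|^2\le s\|\phi\|^2\quad\text{for centered }\phi.\tag{3}$$
Since $\mathcal Th=\mathbb E_P\mathbb E[h\mid P^\perp p]$, the first claim is (3) with $Q=P^\perp$.

Next write $F=(\mathcal R-\mathcal T)h=\mathbb E_PF_P$, where $F_P=h(P^\perp p+Pq)-\mathbb E[h\mid P^\perp p]$. The function $F_P$ depends only on $(p,Pq)$, and $\mathbb E_P\|F_P\|^2=\langle h,(1-\mathcal T)h\rangle$. Also $F(p,\cdot)$ is centered. Cauchy–Schwarz and (3), applied in the variable $q$ with $Q=P$, give
$$\|F\|^2=\mathbb E_P\big\langle\mathbb E[F\mid p,Pq],F_P\big\rangle\le\sqrt\kappa\,\|F\|\,\langle h,(1-\mathcal T)h\rangle^{1/2}.\qquad\square$$

We have $h_t=e^{-tA}h_0$, where $A$ is bounded, self-adjoint and nonnegative. On functions of $v$, we have $\tilde h_t=e^{-t\tilde A}h_0$ with
$$\tilde A=\Pi A\Pi\ge\mu\sum_i(1-\mathcal T_i).$$
Lemma 5 and the Efron–Stein inequality $\operatorname{Var}\phi\le\sum_i\mathbb E\operatorname{Var}_{v_i}\phi$ show that $\tilde A\ge g$ on centered functions.

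For $\phi=\phi(v)$, put
$$B\phi=(1-\Pi)A\phi=-\frac\mu N\sum_{j=1}^N\sum_{i=1}^M(\mathcal R_{ij}-\mathcal T_i)\phi .$$
The $j$-th inner sum depends only on $(v,w_j)$ and has mean zero in $w_j$. These $N$ sums are therefore orthogonal. By Cauchy–Schwarz in $i$ and Lemma 5,
$$\|B\phi\|^2\le\mu^2\varepsilon\sum_i\|(\mathcal R_{i1}-\mathcal T_i)\phi\|^2\le\varepsilon g\,\langle\phi,\tilde A\phi\rangle .$$
Let $\phi$ be centered and $\phi_s=e^{-s\tilde A}\phi$. The spectral theorem gives
$$\int_0^\infty e^{gs}\langle\phi_s,\tilde A\phi_s\rangle\,ds\le\sup_{a\ge g}\frac a{2a-g}\,\|\phi\|^2=\|\phi\|^2 .$$
Cauchy–Schwarz in time now yields
$$\int_0^t\|B\phi_s\|\,ds\le\sqrt{\varepsilon g}\,\Big(\int_0^te^{-gs}ds\Big)^{1/2}\|\phi\|=\sqrt{\varepsilon_t}\,\|\phi\|.\tag{4}$$
Duhamel's formula reads
$$(e^{-tA}-e^{-t\tilde A})\phi=-\int_0^te^{-(t-s)A}B\phi_s\,ds .$$
Taking $\phi=h_0-1$ proves the first bound.

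For the second bound, use self-adjointness and the fact that $B\phi_s$ is orthogonal to functions of $v$:
$$\langle\phi,\Pi h_t-\tilde h_t\rangle=-\int_0^t\langle B\phi_s,\,h_{t-s}-\tilde h_{t-s}\rangle\,ds .$$
By (4) and the first bound, this is at most $\varepsilon_t\|\phi\|\|h_0-1\|$.

Finally, (1) gives $A|v|^2=g(|v|^2-\varepsilon|w|^2)$, and the total energy is conserved. Hence
$$e^{-tA}|v|^2\longrightarrow\frac M{M+N}(|v|^2+|w|^2)\qquad(t\to\infty).\tag{5}$$
Since $\tilde h_t\to1$ and $\operatorname{Var}_{\gamma_n}|\cdot|^2=2Dn$, the stated limits follow. $\square$

## 3. A coupling in Fourier space

Fix $\zeta=(\xi_0,\eta_0)\in\mathbb R^{DM}\times\mathbb R^{DN}$ and put $r=|\zeta|$. Let $(\xi_t,\eta_t)$ be the finite-reservoir process started at $\zeta$.

Using the same clocks and matrices, define $x_t\in\mathbb R^{DM}$ with $x_0=\xi_0$. System collisions act on $x$ as they do on $\xi$. At an interaction of system particle $i$ with reservoir particle $j$, set
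$$(\xi_i',\eta_j')=O(\xi_i,\eta_j),\qquad(x_i',z)=O(x_i,0),\tag{6}$$
and discard $z$. Put
$$y=\xi-x,\qquad\rho=|\eta|=\sqrt{r^2-|\xi|^2},\qquad\sigma=\sqrt{r^2-|x|^2},\qquad\Gamma(s)=e^{-s^2/2}.$$
Then $|x_t|$ is nonincreasing and $\sigma_t$ is nondecreasing. We claim that
$$\hat f_t(\zeta)=\mathbb E\big[\hat l_0(\xi_t)\Gamma(\rho_t)\big],\qquad\widehat{\tilde f_t}(\zeta)=\mathbb E\big[\hat l_0(x_t)\Gamma(\sigma_t)\big].\tag{7}$$

To see this, condition on the collision history and compute the Fourier transform by undoing the collisions from last to first. A collision between real particles applies $O^T$ to the Fourier variable. A thermostat collision replaces $x_i$ by $x_i'$, where $(x_i',z)=O^T(x_i,0)$. It also contributes the factor $\Gamma(|z|)$, and $|z|^2=|x_i|^2-|x_i'|^2$. Reversing time and transposing the matrices preserves the law of the history. This gives (7).

Put $u=\hat l_0-\hat\gamma_M$. The Gaussian parts of both expressions in (7) equal $\Gamma(r)$, so
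$$\hat f_t(\zeta)-\widehat{\tilde f_t}(\zeta)=\mathbb E\big[u(\xi_t)\Gamma(\rho_t)-u(x_t)\Gamma(\sigma_t)\big].\tag{8}$$

The points $(\xi,\rho)$ and $(x,\sigma)$ both lie on the sphere of radius $r$. We measure their distance by
$$X=|y|^2+(\rho-\sigma)^2=2(r^2-\xi\cdot x-\rho\sigma),\qquad Y=\frac X{1+\sigma^2}.$$
Write $\mathcal G$ for the generator of the coupled process. Its state and jump rates are bounded, so $\frac d{dt}\mathbb EZ=\mathbb E\,\mathcal GZ$ for every function $Z$ used below.

**Lemma 6.** In both models,
$$\mathbb E|x_t|^2\le r^2e^{-gt},\qquad\mathbb E|y_t|^2\le\varepsilon_tr^2,\qquad\mathbb E\big[|x_t|^2Y_t\big]\le C\varepsilon_tr^2 .$$
In Model K there is a $\sigma$-field $\mathcal F$ such that $\mathbb E[y_t\mid\mathcal F]=0$, while $x_t$ and all collision times and labels are $\mathcal F$-measurable.

*Proof.* Only interactions change $|x|$, $|y|$, $\rho$ or $\sigma$. In an interaction, $y_i'$ is the first component of $O(y_i,\eta_j)$. So (1) gives
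$$\mathcal G|x|^2=-g|x|^2,\qquad\mathcal G|y|^2=-g|y|^2+g\varepsilon\rho^2 .$$
This proves the first two bounds.

By orthogonality in (6), $\xi'\cdot x'+\eta_j'\cdot z=\xi\cdot x$. We also have $\rho'^2=(\rho^2-|\eta_j|^2)+|\eta_j'|^2$ and $\sigma'^2=\sigma^2+|z|^2$. Cauchy–Schwarz therefore gives
$$\rho'\sigma'\ge\sigma\sqrt{\rho^2-|\eta_j|^2}+\eta_j'\cdot z .$$
Consequently
$$X'-X\le2\sigma\Big(\rho-\sqrt{\rho^2-|\eta_j|^2}\Big)\le\frac{2\sigma|\eta_j|^2}\rho,$$
where the right side is read as $0$ if $\rho=0$.

Let $V=|x|^2Y$. Since $\sigma'\ge\sigma$ and $|x'|\le|x|$,
$$V'\le|x'|^2Y+|x|^2\frac{2\sigma|\eta_j|^2}{\rho(1+\sigma^2)} .$$
Sum over $(i,j)$ with rate $\mu/N$, and use $\rho\le\sigma+\sqrt X$:
$$\mathcal GV\le-gV+2\mu\varepsilon|x|^2(1+\sqrt Y)\le-\tfrac g2V+Cg\varepsilon r^2 .$$
The last step uses $2\mu\varepsilon\sqrt Y\le\frac g2Y+2\mu^2\varepsilon^2/g$ and $\varepsilon\le1$. Since $V_0=0$, the third bound follows.

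In Model K, let $\mathcal F$ record the whole history except the signs of the interaction angles. The update $x_i'=x_i\cos\vartheta$ does not involve these signs. In the update $y_i'=y_i\cos\vartheta+\eta_j\sin\vartheta$, the sign of $\vartheta$ is uniform and, given $\mathcal F$, independent of the precollision state. System collisions act on $y$ by $\mathcal F$-measurable linear maps. Induction over the collisions gives $\mathbb E[y_t\mid\mathcal F]=0$. $\square$

## 4. Proof of Theorem 2

By hypothesis, $|u(x)|\le\delta|x|^2$. Positivity of $l_0$ turns this into a bound on derivatives, with only a logarithmic loss.

**Lemma 7.** The function $u$ is $C^2$. For every unit vector $e$ and every $x$,
$$|\partial_e^2u(x)|\le C\delta(1+L|x|^2),\qquad|\partial_eu(x)|\le C\delta(|x|+\sqrt L\,|x|^2).$$

*Proof.* Fatou's lemma, applied to $(1-\operatorname{Re}\hat l_0(he))/h^2$ as $h\to0$, shows that $l_0$ has finite second moments. Thus $u\in C^2$ and $\nabla u(0)=0$. With $\nu=l_0-\gamma_M$ and $s=e\cdot v$, we also get $|\int s^2d\nu|\le2\delta$.

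Fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Write $s^2\chi(s)=\int k(\tau)e^{-i\tau s}d\tau$ with $k$ a Schwartz function. For $R\ge1$,
$$I(x):=\int s^2\chi(s/R)e^{-ix\cdot v}d\nu=R^2\int k(\tau)\,u(x+\tau e/R)\,d\tau .$$
Hence $|I(x)|\le C\delta(1+R^2|x|^2)$.

The remaining weight $\psi=s^2(1-\chi(s/R))$ is nonnegative, so
$$\Big|\int\psi e^{-ix\cdot v}d\nu\Big|\le\int\psi\,d(l_0+\gamma_M)=\int\psi\,d\nu+2\int\psi\,d\gamma_M\le2\delta+|I(0)|+Ce^{-R^2/4}.$$
Choose $R^2=4L$. Since $e^{-L}\le\delta$, the first bound follows.

For $0<h\le|x|$, Taylor's formula now gives
$$|\partial_eu(x)|\le5\delta|x|^2/h+C\delta h(1+L|x|^2).$$
Take $h=\min\{|x|,L^{-1/2}\}$. $\square$

**Lemma 8.** Put $\ell=\Gamma(\sigma)\,[\nabla u(x)+u(x)x]\cdot y$. Then
$$|u(\xi)\Gamma(\rho)-u(x)\Gamma(\sigma)-\ell|\le C\delta\big(|y|^2+L|x|^2Y\big),\tag{9}$$
$$|\ell|\le C\delta\big(|x||y|+\sqrt L\,|x|^2\sqrt Y+|x|^2Y\big).\tag{10}$$

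*Proof.* We first estimate the Gaussian factor. We have
$$|\Gamma(\rho)-\Gamma(\sigma)-\Gamma'(\sigma)(\rho-\sigma)|\le C\frac{(\rho-\sigma)^2}{1+\sigma^2}\le CY .$$
For $|\rho-\sigma|\le(1+\sigma)/2$ this follows from Taylor's formula and the decay of $\Gamma''$. Otherwise it follows from $0\le\Gamma\le1$ and $|\Gamma'(\sigma)|\le C/(1+\sigma)$.

The identity $|\xi|^2+\rho^2=|x|^2+\sigma^2$ can be rewritten as
$$x\cdot y=-\sigma(\rho-\sigma)-X/2.\tag{11}$$
So $d:=\Gamma(\rho)-\Gamma(\sigma)$ satisfies
$$|d-\Gamma(\sigma)\,x\cdot y|\le CY,\qquad|d|\le\min\Big\{1,\frac{C\sqrt X}{1+\sigma^2}+CY\Big\}.$$
In particular, $|d|\le C\sqrt Y$ and $\min\{1,|y|\}\,|d|\le CY$.

Next we have
$$|u(\xi)-u(x)-\nabla u(x)\cdot y|\le C\delta|y|^2(1+L|x|^2),$$
$$|u(\xi)-u(x)|\le C\delta\big(|y|^2+|x||y|+\sqrt L\,|x|^2\min\{1,|y|\}\big).$$
For $|y|\le|x|$, these follow from Lemma 7 on the segment from $x$ to $\xi$, together with $|u(\xi)-u(x)|\le5\delta|x|^2$. For $|y|>|x|$, they follow from $|u(\xi)-u(x)|\le5\delta|y|^2$ and the gradient bound at $x$.

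The expression inside the absolute value in (9) equals
$$[u(\xi)-u(x)-\nabla u(x)\cdot y]\,\Gamma(\sigma)+[u(\xi)-u(x)]\,d+u(x)\,[d-\Gamma(\sigma)x\cdot y].$$
Since $\Gamma(\sigma)|y|^2\le CY$, the three terms are bounded by $C\delta$ times, respectively,
$$|y|^2+L|x|^2Y,\qquad|y|^2+|x||y|\sqrt Y+\sqrt L\,|x|^2Y,\qquad|x|^2Y .$$
This proves (9).

Inequality (10) follows from Lemma 7 and the bounds $\Gamma(\sigma)|y|\le C\sqrt Y$ and $\Gamma(\sigma)|x\cdot y|\le C(\sqrt Y+Y)$. The last bound uses (11). $\square$

We now insert (9) into (8). By Lemma 6,
$$|\hat f_t(\zeta)-\widehat{\tilde f_t}(\zeta)|\le|\mathbb E\ell|+C\delta L\varepsilon_tr^2 .$$
In Model K, conditioning on $\mathcal F$ gives $\mathbb E\ell=0$. In Model B, (10), Lemma 6 and Cauchy–Schwarz give $\mathbb E|\ell|\le C\delta\sqrt{L\varepsilon_t}\,r^2$. In both models, (8) is also bounded directly by $2\delta r^2$. Dividing by $r^2$ proves Theorem 2. $\square$

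## 5. Proof of Theorem 3

### 5.1 Gaussian data

Let $l_0$ be the centered Gaussian with covariance $(1+2\delta)I$. Then $u(\xi)=\Gamma(|\xi|)(e^{-\delta|\xi|^2}-1)$, so $d_2(l_0,\gamma_M)=\delta$. Replace $\zeta$ by $s\zeta$ in (8) and let $s\to0$. This gives
$$r^2d_2(f_t,\tilde f_t)\ge\delta\,\big|\mathbb E|\xi_t|^2-\mathbb E|x_t|^2\big| .$$
By (5) and Lemma 6, the right side tends to $\delta r^2M/(M+N)$. This proves the first claim.

For the second claim, rescale time so that $\mu=1$. In the rest of this section, constants may depend on $\lambda_S$.

Let $c_0>0$ be a small constant, fixed below. If $\varepsilon>c_0$, the Gaussian example suffices. Otherwise put
$$R^2=\max\{1,\min\{L/8,\;c_0/\varepsilon\}\}.$$
Then
$$c\min\{1,\varepsilon L\}\le\varepsilon R^2\le c_0,\qquad e^{4R^2}\le C\delta^{-1/2}.\tag{12}$$

### 5.2 Oscillating data

Fix a unit vector $a\in\mathbb R^D$ and put $m=M-1$. In Model K, let $\xi^{(i)}$ be $\xi$ with its $i$-th entry deleted, and set
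$$G(\xi)=e^{|\xi|^2/4}\sum_i\xi_i^2\big(1-\cos(R|\xi^{(i)}|)\big),\qquad u=c_1\delta\,G\,\hat\gamma_M .$$
In Model B, put $p=a\cdot\xi_1$ and $q=m^{-1/2}\sum_{i\ge2}a\cdot\xi_i$, and set
$$G(\xi)=e^{(p^2+q^2)/4}p^2\sin(Rq),\qquad u=i\,c_1\delta\,G\,\hat\gamma_M .$$
In both cases $u(-\xi)=\overline{u(\xi)}$, and $|u(\xi)|\le\delta|\xi|^2$ if $c_1\le1/2$. We check that $\hat\gamma_M+u$ is the Fourier transform of a probability density when $c_1$ is a small absolute constant.

Suppose $H$ is entire on $\mathbb C^k$ and $|H(z)|\le2|z|^2e^{R|\operatorname{Im}z|}$. By shifting contours, the inverse Fourier transform of $H(\xi)e^{-|\xi|^2/4}$ is
$$\pi^{-k/2}e^{-|v|^2}\,\mathbb EH(Z+2iv),\qquad Z\sim N(0,2I_k).$$
Its ratio to the standard Gaussian density is bounded in modulus by
$$2^{k/2+1}(2k+4|v|^2)\,e^{2R|v|-|v|^2/2}\le Ck2^{k/2}e^{4R^2}.$$

In Model B we apply this with $k=2$, since all other directions are standard Gaussian. In Model K we apply it with $k=M$. This is allowed because $\cos(R\sqrt{z\cdot z})$ is entire and $|\operatorname{Im}\sqrt{z\cdot z}|\le|\operatorname{Im}z|$.

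By (12), the relative perturbation of $\gamma_M$ is at most $Cc_1\delta^{1/2}k2^{k/2}$. This is at most $Cc_1$ in both cases, using $\delta\le e^{-M}$ in Model K. The perturbation is real and has integral $u(0)=0$. So for small $c_1$ we obtain an admissible $l_0$.

### 5.3 The test frequency

Start the coupling at
$$\xi_0=(a,0,\dots,0),\qquad\eta_0=N^{-1/2}(a,\dots,a),$$
so that $r^2=2$. By (8),
$$d_2(f_t,\tilde f_t)\ge c\delta\,\big|\mathbb E[G(\xi_t)-G(x_t)]\big|.\tag{13}$$
On the ball $|\xi|^2\le2$ we have $|\nabla G|\le CR$ and $\|\nabla^2G\|_{\rm op}\le CR^2$, uniformly in $M$. This follows from the product rule, because $\cos(R|\cdot|)$ has gradient bounded by $R$ and Hessian bounded by $R^2$ in every dimension.

Let $\Omega_0$ be the event that system particle 1 has had no collision by time $t$. Let $\Omega_1\supset\Omega_0$ be the event that it has had no collision with another system particle. Then $\mathbb P(\Omega_0^c)\le(1+\lambda_S)t$. On $\Omega_1$, only the first particle's entry of $x_t$ can be nonzero. Define
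$$b_t=\begin{cases}0&\text{on }\Omega_0,\\ \sum_{i\ge2}|y_{t,i}|^2&\text{on }\Omega_1\setminus\Omega_0,\\ |y_t|^2&\text{on }\Omega_1^c.\end{cases}$$

Passing from one case to another requires a collision of particle 1, and increases $b$ by at most $|y|^2$. Otherwise $b$ increases only at interactions that occur after $\Omega_0$ has failed, and then by at most $|\eta_j|^2$. Using $\mathbb E|y_t|^2\le2\varepsilon t$, we get
$$\frac d{dt}\mathbb Eb_t\le(1+\lambda_S)\mathbb E|y_t|^2+2\varepsilon\,\mathbb P(\Omega_0^c),\qquad\text{so}\qquad\mathbb Eb_t\le C\varepsilon t^2.\tag{14}$$

On $\Omega_0$ we have $x_t=\xi_0$ and $y_{t,1}=0$. Conditionally on $\Omega_0$, the vector $(y_2,\dots,y_M,\eta)$ evolves as a finite-reservoir process with $m$ system particles, started at $(0,\eta_0)$. From now on $t\le1$ is small enough that $\mathbb P(\Omega_0)\ge1/2$.

**Model K.** By (1),
$$\mathbb E[|y_t|^2\mid\Omega_0]=\frac m{m+N}\big(1-e^{-(1+m/N)t/2}\big)\ge c\varepsilon t .$$
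We also have
$$\mathbb E[|y_t|^4\mid\Omega_0]\le\frac{m(m+2)}{N^2}\le\varepsilon^2 .$$
Indeed, a collision average sends $z_i^{2k}z_j^{2n}$ to a positive multiple of $(z_i^2+z_j^2)^{k+n}$. So this fourth moment is a polynomial with nonnegative coefficients in the squares of the initial coordinates. At $(0,\eta_0)$, each monomial is at most its expectation under $N(0,I/N)$. That Gaussian is stationary, which gives the bound.

On $\Omega_1$ we have $G(x_t)=0\le G(\xi_t)$. On $\Omega_0$ we have
$$G(\xi_t)\ge1-\cos(R|y_t|)\ge R^2|y_t|^2/2-R^4|y_t|^4/24 .$$
The event $\Omega_1^c$ belongs to $\mathcal F$, so on it the linear Taylor term $\nabla G(x_t)\cdot y_t$ has mean zero. The Taylor remainder there is at most $CR^2b_t$. With (14),
$$\mathbb E[G(\xi_t)-G(x_t)]\ge\varepsilon R^2\,(ct-Ct^2-\varepsilon R^2/24).$$

**Model B.** On $\Omega_1$ we have $q(x_t)=0$. Hence
$$\nabla G(x_t)\cdot y_t=R\,p^2e^{p^2/4}\,q(y_t),\qquad p=p(x_t).$$
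It follows that $|\nabla G(x_t)\cdot y_t|\le CR\sqrt{b_t}$ on all of $\Omega_0^c$. By (14) and Cauchy–Schwarz, this event contributes at most $CR\sqrt\varepsilon\,t^{3/2}$ to the mean of the linear Taylor term.

On $\Omega_0$ we have $p=1$. Conservation of momentum and $\mathbb EP=\kappa I$ give
$$\mathbb E[q(y_t)\mid\Omega_0]=\frac{\sqrt{mN}}{m+N}\big(1-e^{-\kappa(1+m/N)t}\big)\ge c\sqrt\varepsilon\,t .$$
The Taylor remainder has mean at most $CR^2\varepsilon t$ in absolute value. Hence
$$\mathbb E[G(\xi_t)-G(x_t)]\ge R\sqrt\varepsilon\,\big(ct-Ct^{3/2}-CR\sqrt\varepsilon\,t\big).$$

In either model, fix first $t$ and then $c_0$ sufficiently small. The expectation is then at least $c(\varepsilon R^2)^\alpha$. Together with (12) and (13), this proves Theorem 3. $\square$

## 6. Proof of Theorem 4

### 6.1 Reduction to a martingale

Use the coupling of Section 3 with $\eta=(\eta^+,\eta^-)$. The index $j$ now runs over all $2N$ reservoir particles. As before,
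$$\mathcal G|x|^2=-g|x|^2,\qquad\mathcal G|y|^2\le-g|y|^2+g\varepsilon r^2,$$
so $\mathbb E|x_s|^2\le r^2e^{-gs}$ and $\mathbb E|y_s|^2\le\varepsilon r^2$.

Let $\Lambda_s^\pm$ be the total loss of $|x|^2$ in interactions with reservoir $\pm$ up to time $s$. The proof of (7) gives, for any schedule,
$$\hat f_t(\zeta)=\mathbb E\big[\hat l_0(\xi_t)e^{-S/2}\big],\qquad\hat F_t^\theta(\zeta)=\mathbb E\big[\hat l_0(x_t)e^{-S^\theta/2}\big],$$
where
$$S=\sum_\pm T_\pm|\eta_t^\pm|^2,\qquad S^\theta=\sum_\pm\Big(\theta_\pm(t)|\eta_0^\pm|^2+\int_0^t\theta_\pm(t-s)\,d\Lambda_s^\pm\Big).$$
The weights of the temperatures in $S^\theta$ add up to at most $r^2$. So any two schedules satisfy
$$d_2(F_t^\theta,F_t^{\theta'})\le\tfrac12\sup_{s\le t,\ \pm}|\theta_\pm(s)-\theta'_\pm(s)|.\tag{15}$$

Now take the schedule of the theorem. Put $J=|\eta^+|^2-|\eta^-|^2$ and $\varphi(s)=e^{-\beta(t-s)}$, and define
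$$W_s=\varphi(s)J_s-\varphi(0)J_0-\int_0^s\varphi\,d(\Lambda^+-\Lambda^-),\qquad0\le s\le t .$$
Then
$$S-S^\theta=\frac{T_++T_-}2\big(|x_t|^2-|\xi_t|^2\big)+\frac{T_+-T_-}2W_t .$$
Since $l_0$ is centered with covariance at most $T_*I$, the function $\hat l_0$ is $T_*r$-Lipschitz on the ball of radius $r$. Therefore
$$|\hat f_t(\zeta)-\hat F_t^\theta(\zeta)|\le2T_*r\,\mathbb E|y_t|+\tfrac14T_*\mathbb E|W_t|\le2T_*\sqrt\varepsilon\,r^2+\tfrac14T_*\mathbb E|W_t|.\tag{16}$$

By (1), $\mathcal G|\eta^\pm|^2=\frac g2|\xi|^2-\beta|\eta^\pm|^2$, so $\mathcal GJ=-\beta J$. The processes $\Lambda^+$ and $\Lambda^-$ have the same drift $\frac g2|x|^2$. Hence $W$ is a martingale with $W_0=0$.

It jumps only at interactions, by
$$\pm\varphi\,\big[(|\xi_i|^2-|x_i|^2)-(|\xi_i'|^2-|x_i'|^2)\big].$$
Put $b^2=|y_i|^2+|\eta_j|^2$. Since $|y_i'|\le b$ and $|x_i'|\le|x_i|$, the jump is at most $\varphi\,(4|x_i|b+2b^2)$ in modulus. Set
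$$U=|y|^2(|x|^2+|y|^2),\qquad H=\sum_j|\eta_j|^4 .$$
Summing the squared jumps with their rates gives
$$\mathbb EW_t^2\le C\mu\int_0^t\varphi(s)^2\,\mathbb E\big[U_s+\varepsilon r^2|x_s|^2+\varepsilon H_s\big]\,ds.\tag{17}$$

### 6.2 The quadratic variation

For a nonnegative function $Z$ of the state, define
$$[Z]=\sup_{t'\le t}\ \mu\int_0^{t'}e^{-2\beta(t'-s)}\,\mathbb EZ_s\,ds .$$
Then $[1]\le\min\{\mu t,C/\varepsilon\}$. Each of $[|x|^2]$, $[|y|^2]$ and $[|\xi|^2]$ is at most $Cr^2$.

Gronwall's inequality and commutativity of convolution give, for $a>0$ and $Z^*\ge0$,
$$\mathcal GZ\le-aZ+Z^*\quad\Longrightarrow\quad[Z]\le\frac{\mu Z_0+[Z^*]}a.\tag{18}$$

*Bound on $U$.* In an interaction, $|y'|^2\le|y|^2+|\eta_j|^2$. Thus
$$|x'|^2|y'|^2\le|x'|^2|y|^2+|x|^2|\eta_j|^2,\qquad|y'|^4\le|y'|^2|y|^2+|y|^2|\eta_j|^2+|\eta_j|^4 .$$
It follows that
$$\mathcal GU\le-gU+2\mu\varepsilon r^2(|x|^2+|y|^2)+\mu\varepsilon H .$$
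Since $U_0=0$, (18) gives $[U]\le C\varepsilon(r^4+[H])$.

*Bound on $H$.* For a single collision $(p,q)\mapsto(p',q')$ in either model, the continuous function $\mathbb E[|p'|^2|q'|^2]+|p|^2|q|^2$ is strictly positive on the sphere $|p|^2+|q|^2=1$. By compactness, homogeneity and energy conservation,
$$\mathbb E(|p'|^4+|q'|^4)\le(1-c)(|p|^4+|q|^4)+4|p|^2|q|^2 .$$
Use this for collisions inside the reservoirs. For interactions, use $|\eta_j'|^2\le|\eta_j|^2+|\xi_i|^2$. We obtain
$$\mathcal GH\le-c\lambda_RH+\frac{C\lambda_Rr^4}N+2\mu r^2|\xi|^2 .$$
Since $N\varepsilon\ge1$, (18) gives $[H]\le Cr^4(1+\mu/\lambda_R)$ when $\lambda_R>0$. In all cases $H\le r^4$, so $[H]\le\mu tr^4$.

Inserting these bounds into (17) yields
$$\mathbb EW_t^2\le C\varepsilon r^4\big(1+\mu\min\{t,\lambda_R^{-1}\}\big).$$
With (16), this proves the first claim.

For the second claim, (15) gives
$$d_2(F_t^\theta,F_t^{\rm stat})\le\tfrac14(T_+-T_-)(1-e^{-\beta t}).$$
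Taking $\xi_0=0$, $\eta_0^-=0$ and $\eta_0^+\to0$ shows that equality holds. The triangle inequality completes the proof. $\square$

**Remark.** The schedule used in [4] consists of the exact kinetic temperatures $\tau_\pm$ of the finite reservoirs. Together with the system temperature $\tau_S$, they solve
$$\dot\tau_\pm=\beta(\tau_S-\tau_\pm),\qquad\dot\tau_S=\tfrac g2(\tau_++\tau_--2\tau_S).$$
All three stay in $[0,T_*]$. Moreover $\tau_+-\tau_-=\theta_+-\theta_-$, and $\varepsilon\tau_S+\tau_++\tau_-$ is conserved. Hence $|\tau_\pm-\theta_\pm|\le\varepsilon T_*/2$. By (15), Theorem 4 holds for that schedule too.
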